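# The Lax–Oleinik formula on networks with data measurable in time, and a sharp threshold for uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+H_e(t,s,u_s)=0$ on a locally finite network. The Hamiltonians are convex and superlinear, and both they and the flux limiters are only measurable in time. We show that the Lax–Oleinik formula always gives the smallest supersolution, and that the same formula over Lipschitz curves gives the largest subsolution. The two coincide, and give the unique solution, under a weak local condition on $H_e$ in time alone or in space alone. Both conditions are sharp in the power scale. If they are relaxed by any power, there is a smooth, strictly convex, superlinear Hamiltonian with a continuum of continuous solutions.

## 1. Introduction

### Previous results

Pozza and Siconolfi [PS] proved that the Lax–Oleinik formula gives the unique solution on a finite network without loops. Their Hamiltonians are autonomous, continuous, convex and superlinear, and their flux limiters are constant. Uniqueness comes from [S].

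The strongest extension known to us is due to Pozza [P]. It allows countably many edges, loops and time dependence. The flux limiters must be Lipschitz in time, and the Hamiltonians must be continuous and satisfy, for nearby $t,\tau$,
$$H(t,s,p)-H(\tau,s,p)\le\Big(\alpha\,\frac{H(\tau,s,p)}{1+|p|}+\beta\Big)|t-\tau| .\tag{1}$$
This excludes even $H=a(t)p^2$ with $a$ smooth and nonconstant.

Imbert and Monneau [IM] introduced flux limiters and proved comparison for continuous quasi-convex Hamiltonians under further structure conditions. Measurable flux limiters on a junction of two half-lines appear in [CS]. On that junction, Briani [B] proves comparison and a control formula for time-measurable Hamiltonians. These are globally Lipschitz in $p$, hence not superlinear, and satisfy a Lipschitz-type condition in space.

In Euclidean space, Galbraith [G] proves uniqueness of lower semicontinuous solutions under conditions of the type
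$$|L_t|+|L_x|\le C(1+|q|+|L|)(1+|L_q|).$$
Nonuniqueness is known for a transport equation with a non-Lipschitz field [CrL], and among discontinuous solutions for a Hamiltonian of linear growth [M].

### What is new

* **Theorem A** needs no continuity in time and no quantitative regularity in space. It identifies the extremal sub- and supersolution. Hence comparison holds *if and only if* the Lax–Oleinik formula has no Lavrentiev gap.
* **Theorem B** proves the formula, existence and comparison for arbitrary bounded measurable flux limiters, under either of two local conditions (T) and (X). The networks, Hamiltonians and flux limiters of [PS] and [P] are special cases. So is every Hamiltonian comparable to $|p|^m$, $m>1$, with arbitrary measurable dependence on time.
* **Theorem C** shows that the exponents in (T) and (X) are optimal. In particular, the theorem of [PS] is false for general time-dependent Hamiltonians, even $C^\infty$ ones.

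The proofs use neither an earlier uniqueness theorem nor regularity of minimizers. We do not treat Hamiltonians that are nonconvex or of linear growth.

## 2. Setting and results

Let $\Gamma$ be a connected metric graph in which each bounded set meets finitely many edges. Loops and multiple edges are allowed. An edge $e$ is parametrized by arc length on $I_e=[0,\ell_e]$ or $[0,\infty)$. The networks of [PS] correspond to $\ell_e=1$. Fix $T>0$ and $o\in\Gamma$, and put $\langle x\rangle=1+\operatorname{dist}(o,x)$.

We assume throughout:

* **(H1)** Each $H_e:[0,T]\times I_e\times\mathbb R\to\mathbb R$ is measurable in $t$, continuous in $(s,p)$, convex in $p$, and bounded on bounded sets. Moreover $H_e/|p|\to\infty$ as $|p|\to\infty$, uniformly for bounded $(t,s)$.
* **(H2)** At each vertex $x$, the flux limiter $c_x:[0,T]\to\mathbb R$ is bounded and measurable. The initial datum $u_0$ is continuous.
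* **(H3)** For every $R\ge0$ there is $C_R\ge0$ such that $H_e(t,s,p)\le C_R$ and $-c_x(t)\le C_R$ for all $e,x,t,s$ and $|p|\le R$. Also $u_0\ge-C\langle x\rangle$.

Assumption (H3) is automatic when $\Gamma$ is compact.

### The action

The Lagrangian $L_e(t,s,q)=\max_p\,(pq-H_e(t,s,p))$ is locally bounded, measurable in $t$, and continuous in $(s,q)$.

A *branch* at a vertex $x$ is an end of an edge at $x$, so a loop gives two branches. We parametrize branch $i$ by the distance from $x$ and write $H_i,L_i$. Reversing an edge replaces $H_e(t,s,p)$ by $H_e(t,\ell_e-s,-p)$. Set
$$\bar c_x(t)=\min\{c_x(t),\ \min_i L_i(t,0,0)\}.$$

A *curve* is always absolutely continuous. Put $\mathcal L_\xi(t)=L_e(t,\xi(t),\dot\xi(t))$ when $\xi(t)$ is interior to $e$, and $\mathcal L_\xi(t)=\bar c_x(t)$ when $\xi(t)$ is the vertex $x$. The action is $A(\xi;a,b)=\int_a^b\mathcal L_\xi\,dt$. The speed vanishes at almost every time spent at a vertex, so (H3) gives
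$$\mathcal L_\xi\ge R|\dot\xi|-C_R\quad\text{a.e., for every }R\ge0.\tag{2}$$

Define
$$U(t,x)=\inf\{u_0(\xi(0))+A(\xi;0,t):\ \xi\text{ a curve with }\xi(t)=x\}.$$
Let $V(t,x)$ be the same infimum over Lipschitz curves. In [PS] one has $\bar c_x=c_x$, and $U$ is their formula.

### Charts

If a vertex $x$ has $d$ branches, we identify a small closed neighbourhood of it with $Y=\bigcup_i[0,\rho]\mathbf e_i\subset\mathbb R^d$. For $P\in\mathbb R^d$ put
$$\mathbf H(t,s\mathbf e_i,P)=H_i(t,s,P_i)\quad(s>0),\qquad \mathbf H(t,0,P)=\max\{-c_x(t),\ \max_iH_i(t,0,P_i)\}.$$
Around any other point we may take $Y$ to be an interval, $d=1$ and $\mathbf H=H_e$.

In both cases $\mathbf H$ is locally bounded, upper semicontinuous in the space variable, and convex in $P$. It is therefore Lipschitz in $P$ on bounded sets, uniformly in the other variables. Note that
$$\min_P\mathbf H(t,0,P)=-\bar c_x(t).\tag{3}$$

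### Solutions

Sub- and supersolutions are locally bounded functions on $[0,T)\times\Gamma$. Following [I, LP], the time derivative of a test function is allowed to be measurable.

A pair $(g,P)\in L^\infty(0,T)\times\mathbb R^d$ is a *subjet* of $v$ at $(t_0,y_0)$, $t_0>0$, if in a chart
$$v(t,y)\ge v(t_0,y_0)+\int_{t_0}^tg+P\cdot(y-y_0)+o(|t-t_0|+|y-y_0|).$$
*Superjets* are defined by the reverse inequality. Below, "near the point" means for a.e. $t$ near $t_0$ and all $y$ near $y_0$.

A lower semicontinuous $v$ is a **supersolution** if no subjet satisfies $g(t)+\mathbf H(t,y,P)\le-\delta$ near the point for some $\delta>0$.

An upper semicontinuous $u$ is a **subsolution** if:

* (a) at interior points of edges, no superjet satisfies $g(t)+H_e(t,y,P)\ge\delta$ near the point for some $\delta>0$;
* (b) at each vertex $x$, the function $u(t,x)-\int_0^tc_x$ is nonincreasing on $(0,T)$;
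* (c) at each vertex $x$, for each branch $i$ and $t>0$, $u(t,x)=\limsup_{t'\to t,\ s\downarrow0}u(t',s\mathbf e_i)$.

Condition (c) is the weak continuity condition of [IM] and is automatic for continuous $u$. A **solution** is both a sub- and a supersolution, so it is continuous. For continuous data and continuous functions, these notions agree with those of [PS]; see Section 6.

### Results

Call $v$ *admissible* if $v\ge-C\langle x\rangle$ for some $C$.

**Theorem A.** *Assume (H1)–(H3).*

1. *The infimum defining $U$ is attained, and $U$ is the smallest admissible supersolution with initial value $\ge u_0$.*
2. *$V$ is the largest subsolution with initial value $\le u_0$.*
3. *Each of $U$ and $V$ is a solution if it is continuous.*

*Thus every such subsolution lies below every such supersolution if and only if $U=V$. In that case $U$ is the unique admissible solution with initial value $u_0$.*

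Consider two conditions on $H=H_e$ in a compact rectangle $Q\subset(0,T)\times I_e$. Each requires constants $\lambda\in(0,1]$ and $\delta,C>0$ such that, for all points of $Q$ and all $p$,
$$H(t,s,\lambda p)\le\lambda H(\tau,s,p)+C\quad\text{whenever}\quad|t-\tau|\,(1+|H(\tau,s,p)|)\le\delta,\tag{T}$$
$$H(t,s,\lambda p)\le\lambda H(t,y,p)+C\quad\text{whenever}\quad|s-y|\,(1+|p|)\le\delta.\tag{X}$$

An edge is *regular* if each point of $(0,T)\times I_e$ has a relative neighbourhood $Q$ in which (T) or (X) holds. The choice may vary from point to point.

An edge *has no gap* if, for all endpoints and time intervals, the infimum of $\int L_e$ over curves in $I_e$ equals the infimum over Lipschitz curves in $I_e$.

**Theorem B.** *Assume (H1)–(H3), and that each edge is regular or has no gap. Then $U=V$. Hence comparison holds, $U$ is continuous, and $U$ is the unique admissible solution with initial value $u_0$.*

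**Corollary.** *The conclusion of Theorem B holds if, locally on each edge, one of the following holds with some $K\ge1$.*

1. *$H$ is autonomous, or satisfies (1).*
2. *$L(\tau,s,q)\le KL(t,s,q)+K$ for all $t,\tau,s,q$.*
3. *$K^{-1}|p|^{m(t,s)}-K\le H\le K|p|^{m(t,s)}+K$. Here $m$ is bounded, $\inf m>1$, and $m$ has modulus of continuity $K/|\log r|$ either in $t$ or in $s$, uniformly in the other variable.*
4. *$H$ is $C^1$ and, with $\Lambda=pH_p-H$, satisfies one of the two bounds*
$$|H_t|\le K(1+|H|)(1+|\Lambda|),\qquad |H_s|\le K(1+|p|)(1+|\Lambda|).$$

**Theorem C.** *Let $0<\varepsilon<1$. Take the single edge $\Gamma=[-3,4]$, $T=2$, and zero flux limiters. There are a smooth $u_0$ and a $C^\infty$ Hamiltonian $H\ge0$ with $H_{pp}>0$ such that*
$$|p|^{2-\varepsilon}-C\le H\le p^2/2,$$
$$|H_t|\le C(1+H)^{1+\varepsilon}(1+|\Lambda|),\qquad|H_s|\le C(1+|p|)^{1+\varepsilon}(1+|\Lambda|),$$
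*and the problem has a continuum of solutions with initial value $u_0$. This $H$ satisfies both (T) and (X) once the factors $1+|H|$ and $1+|p|$ in them are raised to the power $1+\varepsilon$.*

## 3. Subsolutions

Call a function $f$ *upper absolutely continuous* if $f(b)-f(a)\le\int_a^bg$ for all $a<b$ and some $g\in L^1$. Such an $f$ is the sum of an absolutely continuous function and a nonincreasing one. It is therefore differentiable a.e., and $f(b)-f(a)\le\int_a^bf'$.

For compact $J\subset I_e$, apply Lebesgue's differentiation theorem to the bounded measurable map $t\mapsto L_e(t,\cdot,\cdot)\in C(J\times[-R,R])$. It gives, for a.e. $t$ and simultaneously for all $s$ and $q$,
$$\frac1h\int_{t-h}^tL_e\big(\tau,s-(t-\tau)q_h,q_h\big)\,d\tau\to L_e(t,s,q)\qquad(h\downarrow0,\ q_h\to q),\tag{4}$$
provided the segments lie in $I_e$.

We study the inequality
$$u(b,\xi(b))-u(a,\xi(a))\le A(\xi;a,b),\qquad 0<a<b<T.\tag{5}$$
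For upper semicontinuous $u$ it extends to $a=0$. Call $u$ *dominated* if (5) holds for all Lipschitz curves. Note that $A(\eta;a,b)\le\int_a^bL_e(t,\eta,\dot\eta)\,dt$ for curves $\eta$ in a closed edge.

**Lemma 1.** *If $u$ is a subsolution, $0<a<b<T$, and $\eta:[a,b]\to I_e$ is affine with velocity $q$, then*
$$u(b,\eta(b))-u(a,\eta(a))\le\int_a^bL_e(t,\eta,q)\,dt.$$

*Proof.* First let $\eta$ lie in the open edge. For small $r>0$, extend it affinely to $[a,b+r]$ and put
$$g_r(t)=r+\max_{|s-\eta(t)|\le r}L_e(t,s,q).$$
On the set $\{a\le t\le b+r,\ |s-\eta(t)|\le r\}$, maximize
$$u(t,s)-N(s-\eta(t))^2-N(t-b)^+-\int_a^tg_r.$$
For large $N$ the maximum is not on the lateral sides or the top.

An interior maximum $(t_0,s_0)$ would give the superjet
$$P=2N(s_0-\eta(t_0)),\qquad g=g_r+N\mathbf 1_{t>b}-Pq.$$
Near the point we would have $g+H_e(t,s,P)\ge g_r-L_e(t,s,q)\ge r$, contrary to (a). So the maximum is at $t=a$, and
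$$u(b,\eta(b))-\int_a^bg_r\le\max_{|s-\eta(a)|\le r}u(a,s).$$
Let $r\to0$.

For general $\eta$, use (c) to choose interior points $(b_n,z_n)\to(b,\eta(b))$ with $u(b_n,z_n)\to u(b,\eta(b))$. Choose interior points $y_n\to\eta(a)$, and apply the first case to the segment from $(a,y_n)$ to $(b_n,z_n)$. Upper semicontinuity and dominated convergence conclude the proof. ∎

The next lemma turns a crude estimate on edges into the exact estimate on the network. The curve may visit a vertex infinitely often.

**Lemma 2.** *Let $u$ be a subsolution and $\xi$ a curve of finite action on $[a,b]\subset(0,T)$. Put $f(t)=u(t,\xi(t))$. Suppose there is $K$ such that*
$$f(b')-f(a')\le K\int_{a'}^{b'}(1+|\mathcal L_\xi|)\,dt\tag{6}$$
*whenever $\xi((a',b'))$ contains no vertex. Then (5) holds.*

*Proof.* On any sufficiently short interval, $\xi$ meets at most one vertex $x$. Cut the interval at the first and last visits to $x$. Use (6) on the outer pieces and (b) on the middle piece. Since $c_x$ is bounded, (6) then holds on all subintervals with a larger $K$. Thus $f$ is upper absolutely continuous, and it suffices to prove $f'\le\mathcal L_\xi$ a.e.

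When $\xi(t)$ is interior to an edge, apply Lemma 1 to the chord from $(t-h,\xi(t-h))$ to $(t,\xi(t))$ and use (4).

For all but countably many $t$ with $\xi(t)=x$, there are $t_n\uparrow t$ with $\xi(t_n)=x$. By (b), and by Lemma 1 for constant segments, $f(t)-f(t_n)$ is at most each of
$$\int_{t_n}^tc_x\,d\tau,\qquad\int_{t_n}^tL_i(\tau,0,0)\,d\tau.$$
Hence $f'(t)\le\bar c_x(t)$ for almost every such $t$. ∎

**Lemma 3.** *Let $J\subset I_e$ be a compact interval, $P\in\mathbb R$ and $\nu>0$. There is a bounded function $k$ on $[0,T]\times J$, measurable in $t$ and continuous in $s$, such that*
$$L_e(t,s,k)\le Pk-H_e(t,s,P)+\nu.$$
*If $P>0$, then also $Pk\ge H_e(t,s,P)-H_e(t,s,0)$.*

*Proof.* Take $k=(H_e(t,s,P+\rho)-H_e(t,s,P))/\rho$ with $\rho>0$ small. It is a subgradient of $H_e(t,s,\cdot)$ at some $\tilde p\in[P,P+\rho]$. Hence
$$L_e(t,s,k)=\tilde pk-H_e(t,s,\tilde p)=Pk-H_e(t,s,P)+O(\rho)$$
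uniformly in $(t,s)$. The last assertion follows from convexity. ∎

Extend $k$ constantly in $s$ outside $J$. By Carathéodory's existence theorem, $\dot\zeta=k(t,\zeta)$ has a Lipschitz solution backward from every point.

**Proposition 4.** *A locally bounded upper semicontinuous function is a subsolution if and only if it is dominated.*

*Proof.* Let $u$ be a subsolution and $\xi$ a Lipschitz curve. Lemma 1 applied to chords gives (6), so Lemma 2 gives (5).

Conversely, let $u$ be dominated. Constant curves give (b). Unit-speed segments give $u(t,x)\le u(t-h,h\mathbf e_i)+Ch$, and hence (c).

Suppose a superjet $(g,P)$ at $(t_0,s_0)$ violates (a). Take $\nu=\delta/2$ in Lemma 3 and an integral curve $\zeta$ ending at that point. With $\Delta=s_0-\zeta(t_0-h)=O(h)$,
$$\int_{t_0-h}^{t_0}g+P\Delta+o(h)\le u(t_0,s_0)-u(t_0-h,\zeta(t_0-h))\le P\Delta-\int_{t_0-h}^{t_0}H_e(t,\zeta,P)\,dt+\frac{\delta h}2.$$
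This gives $\delta h\le\delta h/2+o(h)$, a contradiction. ∎

## 4. Supersolutions and proof of Theorem A

**Lemma 5.** *For a curve in a chart,*
$$A(\xi;a,b)=\sup_{P\in C^1([a,b];\mathbb R^d)}\int_a^b\big(P\cdot\dot\xi-\mathbf H(t,\xi,P)\big)\,dt.\tag{7}$$
*Consequently, the action on $\Gamma$ is lower semicontinuous under uniform convergence of curves.*

*Proof.* For a.e. $t$ we have $\mathcal L_\xi(t)=\sup_P\,(P\cdot\dot\xi(t)-\mathbf H(t,\xi(t),P))$. At the vertex this follows from (3), since $\dot\xi=0$ a.e. there.

Maximize over the first $n$ terms of a dense sequence of vectors and use monotone convergence. This proves (7) with simple functions $P$. These can be approximated boundedly and a.e. by $C^1$ functions.

Each integral in (7) is lower semicontinuous in $\xi$, by integration by parts in the first term and Fatou's lemma in the second. For curves in $\Gamma$, subdivide the time interval. ∎

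The use of one momentum for each branch appears in [IM] and in the semicontinuity proof of [P]. The next statement is of viability type; compare [DF]. Its first step is modelled on the mean value inequality of [ClL].

**Proposition 6.** *Let $v$ be an admissible supersolution, $0<b<T$ and $x\in\Gamma$. There is a curve with $\xi(b)=x$ and*
$$v(t,\xi(t))+A(\xi;t,b)\le v(b,x)\tag{8}$$
*for all $t\in[0,b]$.*

*Proof.* Fix $T'\in(b,T)$ and a chart $Y$. Let $\partial Y$ be its boundary in $\Gamma$, and let $M$ be the oscillation of $v$ on $[0,T']\times Y$.

*Step 1: one time step.* Suppose $Y_r=\{y\in Y:|y-z|\le r\}$, where $z\in Y$, does not meet $\partial Y$. Put $G(t,P)=\max_{Y_r}\mathbf H(t,\cdot,P)$. Let $R=(M+3)/r$ and $h_r=1/(1+C_R)$. We claim that, if $0\le a'<b'\le b$ and $b'-a'\le h_r$, there is $y\in Y_r$ with
$$v(a',y)+P\cdot(z-y)-\int_{a'}^{b'}G(t,P)\,dt\le v(b',z)\quad\text{for all }P.\tag{9}$$

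For small $\epsilon>0$ define
$$W(t,y)=\max_P\Big\{P\cdot(z-y)-\int_{\min(t,b')}^{b'}G(\tau,P)\,d\tau-\frac\epsilon2|P|^2\Big\}.$$
By strong concavity, the maximizer $P(t,y)$ is unique and continuous on $[a',T']\times Y_r$. On this set minimize
$$v+W+\epsilon(t-b')+N(t-b')^+.$$
The value at $(b',z)$ is $v(b',z)$. Since $W\ge R|z-y|-1-\epsilon R^2/2$, the minimum is not on $|y-z|=r$. For large $N$ it is not on $t=T'$.

Suppose it is at $(t_0,y_0)$ with $t_0>a'$, and put $P_0=P(t_0,y_0)$. Using $P(t,y)$ as a competitor for $W(t_0,y_0)$ gives
$$W(t,y)-W(t_0,y_0)\le-P_0\cdot(y-y_0)+\int_{t_0}^t\mathbf 1_{\tau<b'}\,G(\tau,P_0)\,d\tau+o(|t-t_0|+|y-y_0|).$$
So $(g,P_0)$ is a subjet of $v$, where
$$g=-\mathbf 1_{t<b'}\,G(t,P_0)-\epsilon-N\mathbf 1_{t>b'}.$$
Take $N$ larger than the supremum of $G$ over all times and over the range of $P(\cdot,\cdot)$, which does not depend on $N$. Then $g+\mathbf H\le-\epsilon$ near the point, a contradiction.

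The minimum is therefore at some $(a',y_\epsilon)$, and $v(a',y_\epsilon)+W(a',y_\epsilon)\le v(b',z)+\epsilon T$. Any limit point of $y_\epsilon$ as $\epsilon\to0$ satisfies (9).

*Step 2: a short curve.* Let $x\in Y$ have Euclidean distance at least $2\sigma$ from $\partial Y$. Put
$$R_*=(M+2)/\sigma,\qquad h_*=1/(1+C_{R_*}),\qquad a=\max(0,b-h_*).$$
For $r<\sigma$, take a partition $b=t_0>\dots>t_n=a$ of mesh at most $\min(r,h_r)$. Starting from $z_0=x$, apply Step 1 repeatedly and add the inequalities. For every $k$ and all vectors $P_j$,
$$v(t_k,z_k)+\sum_{j=1}^k\Big(P_j\cdot(z_{j-1}-z_j)-\int_{t_j}^{t_{j-1}}G_j(t,P_j)\,dt\Big)\le v(b,x),\tag{10}$$
where $G_j$ is the function $G$ centred at $z_{j-1}$. Choosing $P_j$ of norm $R_*$ along $z_{j-1}-z_j$ gives $\sum_j|z_j-z_{j-1}|<\sigma$. So the construction can be continued up to $k=n$.

Let $z^r$ be the piecewise affine interpolant in $\mathbb R^d$. For any $R$, choose $P_j$ of norm $R$ along $\dot z^r$ on the steps where $R|\dot z^r|>C_R$, and $P_j=0$ on the others. Then (10) gives
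$$\int_a^b(R|\dot z^r|-C_R)^+\,dt\le M+C_0T.$$
The derivatives are thus uniformly integrable. Along a sequence $r\to0$, $z^r$ converges uniformly to a curve $\xi$ in $Y$.

Fix $t\in[a,b]$ and a $C^1$ function $P$. In (10) take $P_j=P(t_j)$ and $t_k\to t$. The semicontinuity of $v$ and $\mathbf H$, together with Fatou's lemma, gives
$$v(t,\xi(t))+\int_t^b\big(P\cdot\dot\xi-\mathbf H(\tau,\xi,P)\big)\,d\tau\le v(b,x).$$
By Lemma 5, (8) holds on $[a,b]$.

*Step 3: continuation.* Suppose a curve on $[t,b]$ has length $l$ and satisfies (8). By (2) and admissibility,
$$Rl-C_R(b-t)\le v(b,x)+C(\langle x\rangle+l).\tag{11}$$
Taking $R>C$ confines all such curves to one compact set. Cover this set by the interiors of finitely many charts. Then $\sigma$ and $h_*$ can be chosen uniformly, and finitely many applications of Step 2 reach time $0$. ∎

**Lemma 7.** *Let $v$ be admissible, locally bounded and lower semicontinuous. Suppose that, for every $(t_0,y_0)$ with $t_0>0$ and all small $h>0$, some curve ending at $y_0$ satisfies*
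$$v(t_0-h,\xi(t_0-h))+A(\xi;t_0-h,t_0)\le v(t_0,y_0)+h^2.$$
*Then $v$ is a supersolution.*

*Proof.* The argument for (11), with $R$ arbitrarily large, shows that the lengths of these curves tend to $0$ with $h$.

Suppose a subjet $(g,P)$ has $g+\mathbf H\le-\delta$ near the point. With $\Delta=y_0-\xi(t_0-h)$, the hypothesis gives
$$A(\xi;t_0-h,t_0)\le\int_{t_0-h}^{t_0}g+P\cdot\Delta+o(h+|\Delta|).$$
Now use (7) with the constant vector $P+\rho\Delta/|\Delta|$, or with $P$ if $\Delta=0$. For $0<\rho\le1$ it gives
$$A(\xi;t_0-h,t_0)\ge\int_{t_0-h}^{t_0}g+P\cdot\Delta+\rho|\Delta|+(\delta-C\rho)h.$$
For $\rho<\delta/C$, these inequalities are incompatible as $h\to0$. ∎

**Proof of Theorem A.** By (2), $U\ge-C\langle x\rangle$. Clearly $U\le V$, and constant curves give $V\le u_0+Ct$ on bounded sets. Both functions equal $u_0$ at $t=0$.

Consider curves whose final points are bounded and whose total cost $u_0(\xi(0))+A$ is bounded above. By (2) they have bounded length, bounded action and uniformly integrable speed. The Arzelà–Ascoli theorem and Lemma 5 show that the infimum defining $U$ is attained.

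If $(t_n,x_n)\to(t,x)$, extend the corresponding minimizers $\xi_n$ by constants. Then $A(\xi_n;0,t)\le A(\xi_n;0,t_n)+C|t-t_n|$, and the same compactness argument shows that $U$ is lower semicontinuous.

Next, $V$ is upper semicontinuous. At $t=0$ this follows from $V\le u_0+Ct$. For $t>0$, take a Lipschitz competitor $\xi$ for $V(t,x)$. Follow it up to time $t-h$, then follow a geodesic at constant speed to $(t_n,x_n)$. For large $n$ this speed is at most $\operatorname{Lip}\xi+1$, so the cost changes by $O(h)$. Let $n\to\infty$ and then $h\to0$.

Concatenation of curves shows that $U$ and $V$ are dominated. Restriction of almost minimizing curves shows that both satisfy the inequality in Lemma 7. By Proposition 4 and Lemma 7, $V$ is a subsolution, $U$ is a supersolution, and assertion 3 holds.

Maximality of $V$ follows from Proposition 4, and minimality of $U$ from Proposition 6. Finally, if $U=V$, this function is continuous. ∎

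## 5. Proof of Theorem B and the Corollary

Conditions (T) and (X) combine the classical scaling of subsolutions of convex equations with an idea from Zhikov's log-Hölder condition [Z]. They give estimates only up to multiplicative constants. By Lemma 2, this is enough.

**Proposition 8.** *Let $u$ be a subsolution, and let (T) or (X) hold in $Q=[t_1,t_2]\times J$. There is $K$ such that every curve $\eta:[a,b]\to J$ with $t_1<a<b<t_2$ satisfies*
$$u(b,\eta(b))-u(a,\eta(a))\le K\int_a^b(1+|L(t,\eta,\dot\eta)|)\,dt.$$

*Proof.* Choose $B$ bounding $|H(t,s,0)|$ and $|L(t,s,q)|$ for $(t,s)\in Q$ and $|q|\le1$. Then $H\ge-B$ and $L\ge-B$ on $Q\times\mathbb R$. Put $M=1+2\operatorname{osc}_Qu$.

We may replace $\delta$ by $M$ in (T) or (X), provided $|t-\tau|$ or $|s-y|$ is sufficiently small. Indeed, let $\theta=\min(1,\delta/(2M))$. By convexity,
$$-B\le H(\cdot,\cdot,\theta p)\le\theta H(\cdot,\cdot,p)+B.$$
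So the original condition applies to $\theta p$, and it gives the enlarged condition with constants $\theta\lambda$ and $C+B$. We rename these $\lambda$ and $C$, so that $C\ge B$.

In each case we construct upper absolutely continuous functions $f_\epsilon$ converging pointwise to $u(t,\eta(t))$. We then show that
$$f_\epsilon'\le K(1+|L(t,\eta,\dot\eta)|)\quad\text{a.e.}$$
for small $\epsilon$, with $K$ independent of $\epsilon$ and $\eta$. Integrating and letting $\epsilon\to0$ proves the proposition.

**Case (X).** Put
$$f_\epsilon(t)=\max_{y\in J}\Big\{u(t,y)-\frac{(y-\eta(t))^2}{2\epsilon}\Big\}.$$
Pointwise convergence follows from upper semicontinuity. For $t'<t$, Lemma 1 gives
$$f_\epsilon(t)-f_\epsilon(t')\le B(t-t')+C_\epsilon|\eta(t)-\eta(t')|,$$
so $f_\epsilon$ is upper absolutely continuous.

Fix $t$ at which (4) holds and $f_\epsilon,\eta$ are differentiable. Let $y$ be a maximizer, and write $s=\eta(t)$, $q=\dot\eta(t)$, $p=(y-s)/\epsilon$. Since $(y-s)^2\le2\epsilon\operatorname{osc}_Qu$, for small $\epsilon$ the distance $|y-s|$ is small and $|y-s|(1+|p|)\le M$.

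If $w=0$ or $pw>0$, then $y-hw\in J$ for small $h>0$. Use this point as a competitor for $f_\epsilon(t-h)$. Lemma 1 and (4) give
$$f_\epsilon'(t)\le pq-\big(pw-L(t,y,w)\big).$$
For all other $w$ we have $pw-L(t,y,w)\le B$, whereas the value at $w=0$ is at least $-B$. Optimizing in $w$ and using (X), we obtain
$$f_\epsilon'(t)\le pq-H(t,y,p)+2B\le\frac{\lambda pq-H(t,s,\lambda p)+C}{\lambda}+2B\le\frac{L(t,s,q)+C}\lambda+2B.$$

**Case (T).** Put
$$f_\epsilon(t)=\max_{\tau\in[t_1,t_2]}\Big\{u(\tau,\eta(t))-\frac{(t-\tau)^2}{2\epsilon}\Big\}.$$
Pointwise convergence again follows from upper semicontinuity. Let $\tau$ be a maximizer and $E=(t-\tau)/\epsilon$. Then $|t-\tau|\,|E|\le M-1$. For small $\epsilon$, $\tau$ is therefore close to $t$ and stays away from $t_1$ and $t_2$.

For small $h,\sigma\ge0$, use $\tau-\sigma$ as a competitor for $f_\epsilon(t-h)$:
$$f_\epsilon(t)-f_\epsilon(t-h)\le u(\tau,\eta(t))-u(\tau-\sigma,\eta(t-h))+E(\sigma-h)+\frac{(\sigma-h)^2}{2\epsilon}.\tag{12}$$
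Taking $h=0$, using Lemma 1 and letting $\sigma\downarrow0$ shows that $E\ge-B$. If instead $\sigma=|\eta(t)-\eta(t-h)|$, the difference of the values of $u$ is at most $B\sigma$. This shows that $f_\epsilon$ is upper absolutely continuous.

Fix $t$ at which $f_\epsilon,\eta$ are differentiable, and write $s=\eta(t)$, $q=\dot\eta(t)$. If $q=0$, the last choice of $\sigma$ gives $f_\epsilon'(t)\le-E\le B$. By symmetry it remains to treat $q>0$.

Put $E'=E+2B+1\ge B+1$. Since $H(t,s,0)\le C$, we can choose $P>0$ with
$$H(t,s,\lambda P)=\lambda E'+C+1.\tag{13}$$
We claim that $H(\tau',y,P)>E'$ for all $(\tau',y)\in Q$ near $(\tau,s)$. At a nearby point where this fails, $|H(\tau',y,P)|\le E'$. For small $\epsilon$ we also have $|t-\tau'|(1+E')<M$. Then (T) gives $H(t,y,\lambda P)\le\lambda E'+C$. For $y$ near $s$, this contradicts (13) and the continuity of $H(t,\cdot,\lambda P)$.

Take the field $k$ of Lemma 3 for this $P$ and $\nu=1$. Near $(\tau,s)$ it satisfies
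$$k\ge1/P,\qquad L(\cdot,\cdot,k)\le Pk-E.$$
Let $\Delta=\eta(t)-\eta(t-h)$, which is positive for small $h$. An integral curve run backward from $(\tau,s)$ reaches $\eta(t-h)$ at a time $\tau-\sigma$ with $\sigma\le P\Delta=O(h)$. Its action is at most $P\Delta-E\sigma$. By Proposition 4 and (12),
$$f_\epsilon(t)-f_\epsilon(t-h)\le P\Delta-Eh+O(h^2).$$
Finally, by (13),
$$f_\epsilon'(t)\le Pq-E'+2B+1\le\frac{L(t,s,q)+C+1}{\lambda}+2B+1.\qquad∎$$

**Proof of Theorem B.** Let $u$ be a subsolution and $\xi$ a curve of finite action on $[a,b]\subset(0,T)$. It visits finitely many edges. We verify (6).

On an edge with no gap, (6) follows from Proposition 4. On a regular edge, cover the relevant compact subset of $[a,b]\times I_e$ by the relative interiors of finitely many rectangles satisfying (T) or (X). Subdividing the time interval and applying Proposition 8 gives (6) with a uniform constant.

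By Lemma 2, (5) holds for every curve of finite action, and it extends to $a=0$. Taking $u=V$ gives $V\le U$. Theorem A gives the rest. ∎

**Proof of the Corollary.** Item 1 gives (T) with $\lambda=1$. Taking convex conjugates in item 2 gives (T) with $\lambda=1/K$.

In item 3 it suffices to consider $|p|\ge2$. For small $\delta$, the restriction in (T), respectively (X), implies that the two points are at distance at most $1/|p|$. The values of $|p|^m$ at these points then differ by a factor of at most $e^K$. It suffices to choose $\lambda$ with $K^2e^K\lambda^{\inf m-1}\le1$.

For item 4 we prove a little more. Suppose $|H_t|\le K(1+|H|)^\kappa(1+|\Lambda|)$ with $\kappa\ge1$, and let $|t-\tau|(1+|H(\tau,s,p)|)^\kappa\le\delta$. For $r\in[0,1]$ set
$$F(r)=(1+r)\,H\Big(\tau+r(t-\tau),\,s,\,\frac p{1+r}\Big).$$
Then $F'=-\Lambda+(1+r)(t-\tau)H_t$. With $B$ as above, $H\ge-B$ and $\Lambda\ge-B$.

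As long as $F(r)\le F(0)+2B+2$, we have $1+|H|\le(2B+3)(1+|F(0)|)$ along the path. For small $\delta$ this gives
$$F'\le-\Lambda+1+|\Lambda|\le2B+1.$$
The bound on $F$ therefore persists up to $r=1$, and
$$H(t,s,p/2)\le\tfrac12H(\tau,s,p)+B+1.$$

The same computation along a path in $s$ applies when $|H_s|\le K(1+|p|)^\kappa(1+|\Lambda|)$ and $|s-y|(1+|p|)^\kappa\le\delta$. Item 4 is the case $\kappa=1$. ∎

## 6. Agreement with the definition of Pozza and Siconolfi

Let $H_e$ and $c_x$ be continuous. The definition in [PS], with time dependence inserted, requires the usual viscosity inequalities in open edges and the following conditions at a vertex $x$.

* *Subsolutions.* Every $C^1$ function $\phi$ touching $u(\cdot,x)$ from above at $t_0$ has $\phi'(t_0)\le c_x(t_0)$.
* *Supersolutions.* Suppose some $C^1$ function $\phi$ touching $v(\cdot,x)$ from below at $t_0$ has $\phi'(t_0)<c_x(t_0)$. Then there is a branch $i$ such that $\Phi_t+H_i(t_0,0,\Phi_s)\ge0$ for every $C^1$ function $\Phi$ touching $v$ from below at $(t_0,0)$ on that closed branch.

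**Proposition 9.** *For continuous functions, this definition is equivalent to that of Section 2.*

*Proof.* The vertex condition for subsolutions is the standard viscosity form of (b). Jets with constant $g$ show that our definition implies the usual inequalities in open edges.

*From [PS] to Section 2.* Let $v$ be a supersolution in the sense of [PS]. Then $\Phi_t+\mathbf H(t,y,D\Phi)\ge0$ at every local minimum of $v-\Phi$, for $\Phi\in C^1(\mathbb R\times\mathbb R^d)$.

Suppose a subjet at $(t_0,y_0)$ has $g+\mathbf H\le-\delta$ near the point. Then
$$g\le\alpha:=-\mathbf H(t_0,y_0,P)-\delta/2\quad\text{a.e. near }t_0.$$
For $t\le t_0$, the subjet inequality thus holds with $\alpha$ in place of $g$. So there is a $C^1$ function $\Phi$, with gradient $(\alpha,P)$ at the point, such that $v-\Phi$ has a strict local minimum there relative to $\{t\le t_0\}$.

The functions $v-\Phi+\epsilon/(t_0-t)$ have local minima in $\{t<t_0\}$ converging to $(t_0,y_0)$ as $\epsilon\to0$. At these minima $\Phi_t+\mathbf H\ge0$. Upper semicontinuity gives $\alpha+\mathbf H(t_0,y_0,P)\ge0$, a contradiction. The same argument with signs reversed proves (a) for subsolutions.

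*From Section 2 to [PS].* Only the vertex condition for supersolutions remains. Steps 1 and 2 of Proposition 6, which are local, give a curve ending at $(t_0,x)$ and satisfying (8) for $t$ near $t_0$.

Suppose first that the curve lies in a single open branch $i$ for all $t<t_0$ close to $t_0$. The computation of Lemma 7, with $H_i$ in place of $\mathbf H$, gives the required inequality on that branch.

Otherwise $\xi(t_n)=x$ for some $t_n\uparrow t_0$. Use (7) with a constant $P$ minimizing $\mathbf H(t_0,0,\cdot)$. By (3) and (8),
$$v(t_0,x)-v(t_n,x)\ge(t_0-t_n)\big(\bar c_x(t_0)-o(1)\big).$$
So every $\phi$ touching from below has $\phi'(t_0)\ge\bar c_x(t_0)$. If $\bar c_x(t_0)=c_x(t_0)$, there is nothing to check. If not, $\bar c_x(t_0)=L_i(t_0,0,0)$ for some $i$, and on that branch
$$\Phi_t\ge L_i(t_0,0,0)\ge-H_i(t_0,0,\Phi_s).\qquad∎$$

## 7. Proof of Theorem C

We construct a continuous function $w$ whose increments bound the action of every Lipschitz curve from below. Along one curve of finite energy, however, $w$ grows like a Cantor function. Averaging a point singularity over a Cantor set is inspired by [BDS], and building a Lagrangian from a calibration by [CKOPW].

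We write $x$ for the edge variable. Put $\gamma=1+\varepsilon/2$ and $\beta=1+1/\gamma\in(2-\varepsilon,2)$.

### Step 1: a curve of finite energy

Let $\mathcal C\subset[0,1]$ be the symmetric Cantor set with contraction ratio $\rho$, where $2\rho^{2-\beta}<1$. It has Lebesgue measure zero. Let $\mu$ be a nonatomic probability measure on $\mathcal C$. Define
$$\vartheta(x)=\beta\int_0^x\operatorname{dist}(y,\mathcal C)^{\beta-1}\,dy.$$
Then
$$|\vartheta(x)-\vartheta(z)|\le|x-z|^\beta\qquad(x\in\mathbb R,\ z\in\mathcal C).\tag{14}$$

Put $t_*=\vartheta(1)\le1$. Since $\vartheta'>0$ a.e., the inverse $\eta:[0,t_*]\to[0,1]$ is absolutely continuous. Summing over the gaps of $\mathcal C$ gives
$$E_0:=\frac12\int_0^{t_*}\dot\eta^2\,dt=\frac12\int_0^1\frac{dx}{\vartheta'(x)}\le C\sum_n2^n\rho^{n(2-\beta)}<\infty.$$
Fix $N>E_0+3$, and let $S=\{(\vartheta(z),z):z\in\mathcal C\}$.

### Step 2: the calibration

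Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Set
$$\Phi(t,x)=\chi\big(t|x|^{-\beta}-3\operatorname{sgn}x\big)\quad(x\ne0),\qquad\Phi(t,0)=\mathbf 1_{t<0}.$$
This function is smooth away from the origin. Its derivatives vanish outside
$$D=\{tx>0,\ \ 2|x|^\beta\le|t|\le4|x|^\beta\}.$$
On $D$ we have
$$\Phi_t\le0,\qquad0\le\Phi_x=-\frac{\beta t}x\Phi_t\le8|x|^{\beta-1}|\Phi_t|,\qquad|\partial_t^i\partial_x^j\Phi|\le C_{ij}|x|^{-i\beta-j}.$$

Define
$$w(t,x)=N\int\Phi(t-\vartheta(z),x-z)\,d\mu(z).$$
It is smooth off $S$. It is continuous everywhere by dominated convergence, because $\mu$ has no atoms. By (14), $w(\vartheta(x),x)=N\mu((-\infty,x])$. In particular $w(0,0)=0$ and $w(t_*,1)=N$.

Put $r=|t-\vartheta(x)|^{1/\beta}$. If $(t-\vartheta(z),x-z)\in D$, then (14) gives
$$0<|x-z|^\beta\le r^\beta\le5|x-z|^\beta.$$
Hence the derivatives of $w$ vanish on $\{r=0\}\setminus S$. For $r>0$,
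$$w_t\le0,\qquad0\le w_x\le8r^{\beta-1}|w_t|,\qquad|\partial_t^i\partial_x^jw|\le Cr^{-i\beta-j}\quad(1\le i+j\le2).\tag{15}$$

### Step 3: the Hamiltonian

Let $Z=w_t+qw_x$ off $S$, and $Z=0$ on $S$. By (15),
$$Z>0\quad\Longrightarrow\quad r>0,\quad q>0,\quad r^{-1}\le(8q)^\gamma.\tag{16}$$
Choose a smooth convex $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,\infty)$. Then $y-1\le\psi(y)\le y\psi'(y)\le y^+$. Define
$$L(t,x,q)=\frac{q^2}2+\psi(Z).$$

By (16), $L=q^2/2$ near every point $(t,x,q)$ with $r=0$. So $L$ is $C^\infty$, and $L_{qq}\ge1$. Its convex conjugate $H$ is $C^\infty$, with $H_{pp}>0$.

From (15) and (16), $q^2/2\le L\le q^2/2+C|q|^{1+\gamma}$. The conjugate exponent of $1+\gamma$ is $\beta$, so
$$c|p|^\beta-C\le H\le p^2/2$$
for some $c>0$. This gives the stated growth.

At corresponding points $p=L_q=q+\psi'(Z)w_x$, we have
$$|p|\ge|q|,\qquad\Lambda=L\ge\frac{q^2}2,\qquad H=\frac{q^2}2+\big(Z\psi'(Z)-\psi(Z)\big)-\psi'(Z)w_t\ge\frac{q^2}2.$$
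Also $H_t=-\psi'(Z)(w_{tt}+qw_{tx})$ and $H_x=-\psi'(Z)(w_{tx}+qw_{xx})$, and both vanish unless $Z>0$. Using (15), (16) and $\beta\gamma=1+\gamma$, we obtain
$$|H_t|\le C|q|^{2+2\gamma}=C|q|^{4+\varepsilon},\qquad|H_x|\le C|q|^{1+2\gamma}=C|q|^{3+\varepsilon}.$$
These imply the derivative bounds in the theorem. The relaxed forms of (T) and (X) follow from the proof of the Corollary with $\kappa=1+\varepsilon$.

For $0\le t\le2$ and $x\notin[-1,2]$, the definition of $D$ gives $L=q^2/2$. With zero flux limiters, the action on $\Gamma=[-3,4]$ is therefore simply $\int L$. Choose a smooth $u_0$ with $|u_0-w(0,\cdot)|\le1$ on $\Gamma$.

### Step 4: $U\ne V$

Along $\eta$ we have $Z=0$, so $U(t_*,1)\le1+E_0$.

The graph of a Lipschitz curve $\xi$ meets $S$ in finitely many points. Indeed, by (14), any two such points satisfy $|z-z'|\le\operatorname{Lip}(\xi)\,|z-z'|^\beta$, so distinct ones are uniformly separated. Between these points $w(t,\xi(t))$ is locally Lipschitz, with derivative $Z\le L+1$. Since $w$ is continuous,
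$$w(t_*,\xi(t_*))-w(0,\xi(0))\le A(\xi;0,t_*)+1.$$
It follows that $V(t_*,1)\ge N-2>U(t_*,1)$.

### Step 5: $U$ and $V$ are continuous

We first show that the affine curve $\zeta$ from $(a,y)$ to $(b,x)$ satisfies
$$A(\zeta;a,b)\le\frac{(x-y)^2}{2(b-a)}+\omega\big(|x-y|+b-a\big),\tag{17}$$
where $\omega$ is nondecreasing and $\omega(0+)=0$.

On a line $x=x_0+qt$ other than $x\equiv0$,
$$\frac d{dt}\big(t|x|^{-\beta}\big)=|x|^{-\beta}\,\frac{x-\beta qt}x.$$
Each of $x$ and $x-\beta qt$ vanishes at most once. So the line splits into at most three intervals on which $\Phi$ is monotone, and $\int|\frac d{dt}\Phi|\,dt\le3$. On the line $x\equiv0$ this integral is zero.

Now
$$\int_a^b\psi(Z)\,dt\le N\int\!\!\int_a^b\Big|\frac d{dt}\Phi\big(t-\vartheta(z),\zeta(t)-z\big)\Big|\,dt\,d\mu(z).$$
Let $l=|x-y|+b-a$ and $\sigma>0$. If $|z-x|>l+\sigma$, then $|\zeta-z|\ge\sigma$, and the inner integral is at most $C(\sigma)\,l$. For the remaining $z$ it is at most $3$. Their $\mu$-measure tends to zero with $l+\sigma$, uniformly in $x$, because $\mu$ has no atoms. Letting $l\to0$ and then $\sigma\to0$ proves (17).

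Let $W$ be $U$ or $V$, and let $t_0>0$. For small $h$, take $(t,x)$ and $(t',x')$ within distance $h^2$ of $(t_0,x_0)$. Let $\xi$ be a competitor for $W(t,x)$ that is optimal up to $h$, and put $y=\xi(t_0-h)$. Since $L\ge q^2/2$ and the total action is bounded,
$$\frac{(x-y)^2}{2(t-t_0+h)}\le A(\xi;t_0-h,t)\le C.$$
Thus $|x-y|\le C\sqrt h$, and
$$\frac{(x'-y)^2}{2(t'-t_0+h)}=\frac{(x-y)^2}{2(t-t_0+h)}+O(h).$$

Replace the last piece of $\xi$ by the segment from $(t_0-h,y)$ to $(t',x')$. The new curve is Lipschitz if $\xi$ is. By (17),
$$W(t',x')\le W(t,x)+Ch+\omega(C\sqrt h).$$
Exchanging the two points proves continuity at $(t_0,x_0)$.

At $t=0$, both functions are continuous because $U\le V$, $U$ is lower semicontinuous, $V$ is upper semicontinuous, and both equal $u_0$ there.

### Step 6: conclusion

For $0\le k\le(V-U)(t_*,1)$, the function $\min\{V,U+k\}$ is continuous and has initial value $u_0$. Domination and the hypothesis of Lemma 7 are both preserved under minima. Each of these functions is therefore a solution, also in the sense of [PS] by Proposition 9. They take different values at $(t_*,1)$. ∎

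## References

[B] A. Briani, *On Hamilton Jacobi equations with time measurable Hamiltonians posed on a 1-dimensional junction*, arXiv:2603.04183 (2026).

[BDS] A. Kh. Balci, L. Diening, M. Surnachev, *New examples on Lavrentiev gap using fractals*, arXiv:1906.04639.

[CKOPW] M. Csörnyei, B. Kirchheim, T. O'Neil, D. Preiss, S. Winter, *Universal singular sets in the calculus of variations*, Arch. Ration. Mech. Anal. 190 (2008).

[ClL] F. H. Clarke, Yu. S. Ledyaev, *Mean value inequalities in Hilbert space*, Trans. Amer. Math. Soc. 344 (1994).

[CrL] M. G. Crandall, P.-L. Lions, *Viscosity solutions of Hamilton–Jacobi equations*, Trans. Amer. Math. Soc. 277 (1983).

[CS] P. Cardaliaguet, P. E. Souganidis, *An optimal control problem of traffic flow on a junction*, arXiv:2312.15418.

[DF] G. Dal Maso, H. Frankowska, *Uniqueness of solutions to Hamilton–Jacobi equations arising in the calculus of variations*, arXiv:math/0006015.

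[G] G. N. Galbraith, *Extended Hamilton–Jacobi characterization of value functions in optimal control*, SIAM J. Control Optim. 39 (2000).

[I] H. Ishii, *Hamilton–Jacobi equations with discontinuous Hamiltonians on arbitrary open sets*, Bull. Fac. Sci. Engrg. Chuo Univ. 28 (1985).

[IM] C. Imbert, R. Monneau, *Flux-limited solutions for quasi-convex Hamilton–Jacobi equations on networks*, Ann. Sci. Éc. Norm. Supér. 50 (2017).

[LP] P.-L. Lions, B. Perthame, *Remarks on Hamilton–Jacobi equations with measurable time-dependent Hamiltonians*, Nonlinear Anal. 11 (1987).

[M] A. Misztela, *On nonuniqueness of solutions of Hamilton–Jacobi–Bellman equations*, arXiv:1505.06567.

[P] M. Pozza, *Lax–Oleinik formula for nonautonomous Hamilton–Jacobi equations on networks*, arXiv:2605.13704 (2026).

[PS] M. Pozza, A. Siconolfi, *Lax–Oleinik formula on networks*, SIAM J. Math. Anal. 55 (2023).

[S] A. Siconolfi, *Time-dependent Hamilton–Jacobi equations on networks*, J. Math. Pures Appl. 163 (2022).

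[Z] V. V. Zhikov, *On Lavrentiev's phenomenon*, Russian J. Math. Phys. 3 (1995).
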